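\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Localization of sub-Riemannian heat kernels]{A short proof of localization for sub-Riemannian heat kernels and their derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
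Neel and Sacchelli proved that the small-time logarithmic asymptotics of a sub-Riemannian heat kernel, and the matching bounds on its derivatives, can be localized on incomplete manifolds. We give a short proof that assumes no heat kernel estimate. The main step uses H\"ormander's theorem, in its qualitative form, to turn a Gaussian bound on an integral of the kernel into a pointwise bound on every derivative, with the same exponent. Mixed derivatives in time and both space variables are covered, without symmetry. The localized Ben Arous expansion then follows from the Euclidean one in a single chart.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A diffusion that travels between two points in a short time is expected to stay near a shortest path, so that the asymptotics of its heat kernel ignore the rest of the space. On an incomplete manifold this can fail. Neel and Sacchelli \cite{NS} showed that, under either of two conditions, it holds for a sub-Riemannian heat kernel and its derivatives, and they built their study of the cut locus on this theorem. Our purpose is to give a short proof of it. In this section we state the results and explain how the argument relates to earlier work.

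\subsection{Sub-Laplacians and heat kernels}
Let $M$ be a connected smooth manifold of dimension $n$ with a smooth volume $\mu$. Let $\Delta$ be an operator that can be written near each point as
\begin{equation}\label{E:Delta}
\Delta=\sum_{i=1}^k\cZ_i^2+\cZ_0 ,
\end{equation}
where the vector fields are smooth and $\cZ_1,\dots,\cZ_k$ are bracket-generating. The rank may vary, and $\cZ_0$ need not be horizontal. The principal symbol determines the horizontal gradient, with $|\nabla f|^2=\sum_{i\ge1}(\cZ_if)^2$, and the sub-Riemannian distance $d$, which induces the topology of $M$. Globally,
\[
\Delta f=\diver_\mu(\nabla f)+\hat\cZ_0f
\]
for a vector field $\hat\cZ_0$. The \emph{sector condition} of \cite{BN} asks that $\hat\cZ_0$ be horizontal and of bounded length. Thus $|\hat\cZ_0f|\le\beta|\nabla f|$ for some constant $\beta$.

Let $X_t$ be the diffusion generated by $\Delta$, killed at explosion, and let $\tau_U$ be its exit time from an open set $U$. The process killed at $\tau_U$ has a density $p^U_t(x,y)$ with respect to $\mu$, which is smooth on $(0,\infty)\times U\times U$. We write
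\[
p_t=p^M_t\qquad\text{and}\qquad p_t(x,U^c,y)=p_t(x,y)-p^U_t(x,y)\ge0 .
\]
On $U\times U$, each of these kernels solves the backward and forward Kolmogorov equations, and hence their average
\begin{equation}\label{E:Kolmogorov}
\partial_tu=\tfrac12(\Delta_x+\Delta_y^*)u ,
\end{equation}
where $\Delta^*$ is the formal adjoint with respect to $\mu$. By a \emph{derivative} $D$ we mean a finite, possibly empty, composition of $\partial_t$ and of smooth vector fields acting on $x$ or on $y$.

\subsection{Localization}
Let $d(x,\infty)$ be the supremum of $d(x,U^c)$ over relatively compact open sets $U$. This function is positive, and it is either $1$-Lipschitz or identically infinite. The open ball $B(x,r)$ is relatively compact for $r<d(x,\infty)$.

\begin{definition}[\cite{NS}]
A compact set $\K\subset M\times M$ is \emph{localizable} if one of the following holds.
\begin{itemize}
\item \emph{Strong condition:} $d(x,y)<d(x,\infty)+d(y,\infty)$ on $\K$.
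\item \emph{Weak condition:} the sector condition holds and, for some $\eps>0$, the set
\[
E_\eps(x,y)=\{z: d(x,z)+d(z,y)<d(x,y)+\eps\}
\]
is relatively compact for all $(x,y)\in\K$.
\end{itemize}
\end{definition}

Put $I(x,y)=\{z:d(x,z)+d(z,y)=d(x,y)\}$, and let $I(\K)$ be the union of these sets over $(x,y)\in\K$. Note that $I(x,y)$ contains $x$ and $y$.

\begin{theorem}\label{T:Main}
Let $\K$ be compact and localizable. Then $I(\K)$ is relatively compact. For every relatively compact open set $U\supset I(\K)$ there is $\delta>0$ such that, for every derivative $D$,
\begin{align}
\lim_{t\searrow0}4t\log p_t(x,y)&=-d^2(x,y),\label{E:Main1}\\
\limsup_{t\searrow0}4t\log|Dp_t(x,y)|&\le-d^2(x,y),\label{E:Main2}\\
\limsup_{t\searrow0}4t\log|Dp_t(x,U^c,y)|&\le-\bigl(d^2(x,y)+\delta\bigr),\label{E:Main3}
\end{align}
uniformly for $(x,y)\in\K$.
\end{theorem}

Theorem 1.2 of \cite{NS} is this statement for some $U$ and for derivatives in $y$ alone. It has a long history. L\'eandre \cite{Lmaj,Lmin} proved \eqref{E:Main1}, and \eqref{E:Main2} for $y$-derivatives, on $\R^n$ by Malliavin calculus. The strong condition comes from Hsu \cite{Hsu90,Hsu95}. Bailleul and Norris \cite{BN} treated the undifferentiated kernel under both conditions, for horizontal drift, using volume doubling, a Poincar\'e inequality and Moser's mean-value inequality. The proof in \cite{NS} combines \cite{Lmaj,Lmin,BN} with excursion decompositions, partly from \cite{NS2}, and with several gluing constructions that move estimates between $\R^n$, compact manifolds and $M$.

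We use none of these results. Instead, Lemma \ref{L:Upgrade} shows that a Gaussian bound on the integral of a solution of \eqref{E:Kolmogorov} passes to all of its derivatives. The integrated bounds then follow from an exponential supermartingale or, under the sector condition, from a weighted $L^2$ inequality. The lower bound in \eqref{E:Main1} is proved separately. Besides basic stochastic calculus, the inputs are H\"ormander's theorem, smooth dependence of an SDE on parameters, and the lemma behind the Chow--Rashevskii theorem.

Most of the individual devices are known. Extending a kernel by zero to negative times and applying hypoellipticity goes back to Jerison and S\'anchez-Calle \cite{JSC}. Colin de Verdi\`ere, Hillairet and Tr\'elat \cite[Theorem 3.1]{CHT} used it to localize all derivatives with error $O(t^\infty)$, and this is the closest antecedent of Lemma \ref{L:Upgrade}. Street \cite{Street} derives Gaussian bounds from hypoelliptic estimates assumed at every small scale. Our additions are an auxiliary variable, which removes the difficulty at the diagonal, and an interpolation of Landau--Kolmogorov type, which recovers the sharp exponent. The weighted inequality is the Davies--Gaffney argument \cite{Davies}, also used in \cite{BN}. The lower bound is a finite-dimensional form of the argument of L\'eandre \cite{Lmin}; see also \cite{BAL,AKS}.

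\subsection{The Ben Arous expansion}
Let $M^2\setminus\C$ be the set of pairs joined by exactly one minimizing geodesic, this geodesic being non-conjugate and strongly normal (no subarc is abnormal). It contains $(x,x)$ only if $\cZ_1,\dots,\cZ_k$ span $T_xM$.

\begin{theorem}\label{T:BA}
Every localizable compact set $\K\subset M^2\setminus\C$ has a neighborhood $\mathcal O$ on which $d^2$ is smooth and
\[
p_t(x,y)=t^{-n/2}e^{-d^2(x,y)/4t}\,\Sigma(t,x,y),
\]
where $\Sigma$ is smooth on $[0,\infty)\times\mathcal O$ and $\Sigma(0,\cdot,\cdot)>0$.
\end{theorem}

If $D$ has $l$ time derivatives and $j$ space derivatives, Taylor's formula in $t$ now gives
\[
Dp_t(x,y)=\frac{e^{-d^2(x,y)/4t}}{t^{\,n/2+2l+j}}\Bigl(\sum_{i=0}^Nc_i(x,y)t^i+t^{N+1}r_{N+1}(t,x,y)\Bigr),
\]
where the $c_i$ are smooth and all derivatives of $r_{N+1}$ are bounded on $(0,1]\times\K$. This is the uniform expansion on localizable compacts of \cite[Theorem 1.4 and Proposition 3.5]{NS}, together with the mixed derivatives left open in \cite[Remark 1.5]{NS}. As in \cite{NS}, we take Ben Arous's theorem on $\R^n$ as given. It is used only in Section \ref{S:BA}.

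\section{Localization of the heat kernel and its derivatives}

\subsection{Background results}\label{S:Background}
We use H\"ormander's theorem \cite{Hormander} in the following form. If smooth vector fields $Y_0,\dots,Y_m$ are bracket-generating and $c$ is a smooth function, then every distribution annihilated by $\sum_{i\ge1}Y_i^2+Y_0+c$ is smooth.

To avoid boundaries, we cut off the operator. Given a relatively compact open set $\Omega$, take $\chi\in C_c^\infty(M)$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega$, and set
\begin{equation}\label{E:Cutoff}
\Delta_\chi f=\diver_\mu(\chi^2\nabla f)+\chi^2\hat\cZ_0f=\sum_{i=1}^mY_i^2f+Y_0f .
\end{equation}
Here $Y_1,\dots,Y_m$ are the local fields in \eqref{E:Delta} multiplied by $\chi\theta_j$, for a finite family of cutoffs with $\sum\theta_j^2=1$ on $\supp\chi$. They are bracket-generating where $\chi>0$, and $Y_0,\dots,Y_m$ have compact support. The diffusion generated by $\Delta_\chi$ agrees with $X$ up to time $\tau_\Omega$.

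Solutions of an SDE with smooth, compactly supported vector fields depend smoothly on the initial point and on parameters \cite[Section 4.6]{Kunita}. In particular, the semigroup $Q_t$ of $\Delta_\chi$ sends $\varphi\in C_c^\infty(M)$ to a smooth solution of $\partial_tu=\Delta_\chi u$, supported in $\supp\varphi\cup\supp\chi$.

Next, let $g$ be smooth with $|\nabla g|\le1$, and let $\lambda\ge0$. Then $\Delta e^{\lambda g}\le(\lambda^2+\lambda|\Delta g|)e^{\lambda g}$. By It\^o's formula, for $x\in\Omega$ and $\sigma=t\wedge\tau_\Omega$,
\begin{equation}\label{E:Martingale}
\E^x\bigl[e^{\lambda g(X_\sigma)-\lambda^2\sigma}\bigr]\le\exp\Bigl(\lambda g(x)+\lambda t\sup_\Omega|\Delta g|\Bigr).
\end{equation}
Suitable functions $g$ come from the following standard consequence of Friedrichs' commutator argument (compare \cite{GN}).

\begin{lemma}\label{L:Smooth}
A function $f$ that is $1$-Lipschitz for $d$ is a locally uniform limit of smooth functions $g$ with $|\nabla g|\le1$. If $f$ has compact support, the functions $g$ can be chosen with compact support.
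\end{lemma}

\begin{proof}
Work in a chart, and let $Z=\sum_{i\ge1}c_i\cZ_i$ for a constant unit vector $c$. The flow of $Z$ has speed at most $1$, so $|Zf|\le1$ as a distribution. For a standard mollifier $\phi_h$,
\[
Z(f*\phi_h)(x)-\bigl((Zf)*\phi_h\bigr)(x)=\int\bigl(f(y)-f(x)\bigr)\diver_y\bigl[(Z(y)-Z(x))\phi_h(x-y)\bigr]\,dy .
\]
The divergence is $O(h^{-n})$ and vanishes for $|x-y|>h$. Since $f$ is continuous, the right side tends to $0$, uniformly in $c$ and locally uniformly in $x$. Hence $|\nabla(f*\phi_h)|\le1+o(1)$ locally uniformly.

Now take a locally finite partition of unity $(\psi_j)_{j\ge1}$ with compact supports in such charts. Given $\eps>0$, choose smooth $f_j$ such that, on $\supp\psi_j$,
\[
|\nabla f_j|\le1+\eps\qquad\text{and}\qquad|f_j-f|\,(1+|\nabla\psi_j|)\le2^{-j}\eps .
\]
Take $f_j=0$ if $\supp\psi_j$ misses $\supp f$. Then $g=\sum\psi_jf_j$ is within $\eps$ of $f$, and $\nabla g=\sum\psi_j\nabla f_j+\sum(f_j-f)\nabla\psi_j$ has length at most $1+2\eps$. Divide $g$ by $1+2\eps$.
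\end{proof}

\subsection{From integrals to derivatives}
The next lemma is the only place where we estimate derivatives of a heat kernel.

\begin{lemma}\label{L:Upgrade}
Let $O\subset\R^\nu$ be open, and let $L=\sum_{i=1}^mY_i^2+Y_0+c$ have smooth coefficients on $O$, with $Y_1,\dots,Y_m$ bracket-generating. Let $u$ be a smooth solution of $\partial_tu=Lu$ on $(0,\infty)\times O$. Suppose that, for some $r\ge0$,
\begin{equation}\label{E:Integrated}
\int_O|u(t,z)|\,dz\le Ce^{-r^2/4t}\qquad\text{for }0<t\le1 .
\end{equation}
Then, for all $l$ and all multi-indices $\alpha$, we have $\limsup_{t\searrow0}4t\log|\partial_t^l\partial_z^\alpha u|\le-r^2$ uniformly on compact subsets of $O$.
\end{lemma}

\begin{proof}
Since $\partial_t^lu=L^lu$, we may assume $l=0$. Add a variable $w>0$, and define a function on $\R\times O\times(0,\infty)$ by
\[
v(t,z,w)=u(t,z)\,t^{-1/2}e^{-w^2/4t}\quad\text{for }t>0,\qquad v(t,z,w)=0\quad\text{for }t\le0 .
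\]
For $t>0$ it solves $\partial_tv=(L+\partial_w^2)v$. By \eqref{E:Integrated}, and because $w>0$, we have $v(t,\cdot,\cdot)\to0$ in $L^1_{\rm loc}$ as $t\searrow0$. So the equation holds across $t=0$ in the sense of distributions, and $v$ is smooth by H\"ormander's theorem. Its derivatives are therefore locally bounded. Taking $w=2\sqrt\eps$, we obtain, for every $\eps>0$, every multi-index $\gamma$ and every compact $K\subset O$,
\begin{equation}\label{E:Crude}
\sup_K|\partial_z^\gamma u(t,\cdot)|\le C_{\eps,\gamma,K}\,e^{\eps/t}\qquad\text{for }0<t\le1 .
\end{equation}

Fix $\eps>0$ and an integer $N$ with $(N-1)\eps\ge r^2/4$. Choose $\phi\in C_c^\infty(\R^\nu)$ with integral $1$ whose moments of orders $1,\dots,N-1$ vanish, and put $\phi_h=h^{-\nu}\phi(\cdot/h)$. On a compact subset of $O$ and for small $h$, Taylor's formula with \eqref{E:Crude} bounds the first term below, and \eqref{E:Integrated} bounds the second:
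\[
|\partial^\alpha u|\le|\partial^\alpha u-(\partial^\alpha u)*\phi_h|+|u*\partial^\alpha\phi_h|\le Ch^Ne^{\eps/t}+Ch^{-\nu-|\alpha|}e^{-r^2/4t}.
\]
With $h=e^{-\eps/t}$, the right side is at most $Ce^{(\nu+|\alpha|)\eps/t}e^{-r^2/4t}$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

The operator in \eqref{E:Kolmogorov} has this form in product charts of $M\times M$. So the lemma applies to both $p_t(x,y)$ and $p_t(x,U^c,y)$.

\subsection{Localization bounds}
To treat the two localization conditions together, set
\[
\rho(x,y)=\begin{cases}d(x,y)&\text{if the sector condition holds,}\\ \min\{d(x,y),\,d(x,\infty)+d(y,\infty)\}&\text{otherwise.}\end{cases}
\]
This function is $1$-Lipschitz in each variable and positive off the diagonal.

\begin{proposition}\label{P:Upper}
For every derivative $D$, we have $\limsup_{t\searrow0}4t\log|Dp_t|\le-\rho^2$ uniformly on compact subsets of $M\times M$.
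\end{proposition}

\begin{proof}
Fix $(x_0,y_0)$, and let $r=0$ or $0<r<\rho(x_0,y_0)$. By Lemma \ref{L:Upgrade}, compactness and the continuity of $\rho$, it is enough to find relatively compact neighborhoods $V_0\ni x_0$ and $V_1\ni y_0$ with
\begin{equation}\label{E:Goal}
\int_{V_0}\int_{V_1}p_t(x,y)\,d\mu(y)\,d\mu(x)\le Ce^{-r^2/4t}\qquad\text{for }0<t\le1 .
\end{equation}
This is trivial for $r=0$, so let $r>0$ and put $\lambda=r/2t$. By monotone convergence, it suffices to prove \eqref{E:Goal} for $p^\Omega_t$, with $C$ independent of the relatively compact open set $\Omega\supset V_0\cup V_1$.

\emph{Case 1: the sector condition fails.} Choose positive numbers $a<d(x_0,\infty)$ and $b<d(y_0,\infty)$ with $r<a+b\le d(x_0,y_0)$. The function
\[
f=\bigl(b-d(\cdot,y_0)\bigr)_+-\bigl(a-d(\cdot,x_0)\bigr)_+
\]
has compact support and is $1$-Lipschitz, and $f(y_0)-f(x_0)=a+b$. Lemma \ref{L:Smooth} gives $g\in C_c^\infty(M)$ and neighborhoods $V_0,V_1$ such that
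\begin{equation}\label{E:Separate}
|\nabla g|\le1\qquad\text{and}\qquad\inf_{V_1}g-\sup_{V_0}g\ge r .
\end{equation}
By \eqref{E:Martingale}, for $x\in V_0$,
\[
\Prob^x(X_t\in V_1,\ t<\tau_\Omega)\le\exp\Bigl(-\lambda r+\lambda^2t+\lambda t\sup_M|\Delta g|\Bigr)=Ce^{-r^2/4t}.
\]

\emph{Case 2: the sector condition holds.} Applying Lemma \ref{L:Smooth} to $d(x_0,\cdot)$, we again get \eqref{E:Separate}, now without compact support. Let $\varphi\in C_c^\infty(V_1)$ with $0\le\varphi\le1$, and let $u=Q_t\varphi$ be as in Section \ref{S:Background}. Since $u$ has compact support, we can integrate by parts:
\begin{align*}
\frac12\frac{d}{dt}\int e^{-2\lambda g}u^2\,d\mu
&\le\int\chi^2e^{-2\lambda g}\Bigl(-|\nabla u|^2+(2\lambda+\beta)\,|u|\,|\nabla u|\Bigr)d\mu\\
&\le(\lambda+\beta/2)^2\int e^{-2\lambda g}u^2\,d\mu .
\end{align*}
Here $\lambda$ is held fixed, and is set equal to $r/2t$ after integrating in time. By Gronwall's lemma, Cauchy--Schwarz and \eqref{E:Separate},
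\[
\int_{V_0}Q_t\varphi\,d\mu\le\sqrt{\mu(V_0)\mu(V_1)}\;e^{-\lambda r+(\lambda+\beta/2)^2t}\le Ce^{-r^2/4t}.
\]
Finally, $Q_t\varphi\ge\int p^\Omega_t(\cdot,y)\varphi(y)\,d\mu(y)$, and we let $\varphi$ increase to the indicator of $V_1$.
\end{proof}

We now bound the contribution of the paths that leave a set.

\begin{proposition}\label{P:Exit}
Let $U\ne M$ be open and relatively compact, and put
\[
\rho_U(x,y)=\min_{z\in\partial U}\bigl(d(x,z)+\rho(z,y)\bigr).
\]
For every derivative $D$, we have $\limsup_{t\searrow0}4t\log|Dp_t(x,U^c,y)|\le-\rho_U^2(x,y)$ uniformly on compact subsets of $U\times U$.
\end{proposition}

\begin{proof}
Fix $x_0,y_0\in U$ and $0<4\eps<\min_{\partial U}\rho(\cdot,y_0)$. The function $f=\rho_U(\cdot,y_0)$ is $1$-Lipschitz, and $f\le\rho(\cdot,y_0)$ on $\partial U$. Take a smooth $g$ with $|\nabla g|\le1$ and $|g+f|\le\eps$ on $\overline U$. By Proposition \ref{P:Upper}, for $z\in\partial U$, $y$ near $y_0$, $0<s\le1$ and every $\lambda\ge0$,
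\[
p_s(z,y)\le Ce^{-(\rho(z,y_0)-\eps)^2/4s}\le Ce^{\lambda^2s-\lambda(\rho(z,y_0)-\eps)}\le Ce^{\lambda^2s+\lambda g(z)+2\lambda\eps}.
\]
Apply the strong Markov property at $\tau=\tau_U$, and then \eqref{E:Martingale}. For $t\le1$ and almost every $y$ near $y_0$,
\[
p_t(x,U^c,y)=\E^x\bigl[p_{t-\tau}(X_\tau,y);\,\tau<t\bigr]\le C\exp\Bigl(\lambda^2t+\lambda g(x)+2\lambda\eps+\lambda t\sup_U|\Delta g|\Bigr).
\]
Put $r=f(x_0)-4\eps>0$. For $x$ near $x_0$ we have $g(x)+2\eps\le-r$, so the choice $\lambda=r/2t$ bounds the right side by $Ce^{-r^2/4t}$. Thus Lemma \ref{L:Upgrade} applies near $(x_0,y_0)$ with $r=\rho_U(x_0,y_0)-4\eps$. Since $\eps$ is arbitrary and $\rho_U$ is continuous, compactness finishes the proof.
\end{proof}

\subsection{The lower bound}
This requires no localization condition. We use the lemma on which the Chow--Rashevskii theorem rests \cite[Section 3.2]{ABB}. If $Y_1,\dots,Y_m$ are bracket-generating near $x_0$, then every neighborhood of $0\in\R^n$ contains a point $\hat s$ at which, for suitable indices, the map
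\begin{equation}\label{E:Chow}
s\longmapsto e^{s_nY_{i_n}}\circ\dots\circ e^{s_1Y_{i_1}}(x_0)
\end{equation}
is a local diffeomorphism. By openness, we may assume that all $\hat s_j\ne0$.

\begin{proposition}\label{P:Lower}
We have $\liminf_{t\searrow0}4t\log p_t\ge-d^2$ uniformly on compact subsets of $M\times M$.
\end{proposition}

\begin{proof}
Fix $(x_0,y_0)$ and $R>d(x_0,y_0)$. By compactness, it suffices to show that $\liminf4t\log p_t\ge-R^2$ uniformly near $(x_0,y_0)$. Take a horizontal path from $x_0$ to $y_0$ of length less than $R$, a relatively compact open set $\Omega$ containing it, and the fields $Y_i$ of \eqref{E:Cutoff}.

For $\xi\in\R^n$, let $h_\xi$ be the following control for $Y_1,\dots,Y_m$. First follow the flows in \eqref{E:Chow} for the times $\hat s+\xi$. Then follow the same flows backward, in reverse order, for the times $\hat s$. Finally use the control of the chosen path. Reparametrize by $[0,1]$, in the same way for all $\xi$, so that $|h_0|$ is constant. Then $h_\xi$ is affine in $\xi$. If $\hat s$ is small, then $\|h_0\|_{L^2}<R$, and $h_0$ steers $x_0$ to $y_0$ inside $\Omega$.

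For a standard Brownian motion $W$ in $\R^m$, consider
\[
d\zeta_s=\sum_{i=1}^mY_i(\zeta_s)\bigl(h^i_\xi(s)\,ds+\sqrt2\,\eps\circ dW^i_s\bigr)+\eps^2Y_0(\zeta_s)\,ds,\qquad\zeta_0=x,
\]
and write $F_{\eps,x}(\xi)=\zeta_1$. The map $F_{0,x_0}$ is deterministic. It is \eqref{E:Chow} at $\hat s+\xi$ followed by a fixed diffeomorphism, so it is a local diffeomorphism at $0$, with value $y_0$. Choose a closed ball $B$ about $0$ on which $\|h_\xi\|_{L^2}\le R$ and the paths with $(\eps,x)=(0,x_0)$ stay in $\Omega$. By the inverse function theorem, there are a neighborhood $V$ of $y_0$ and a constant $J$ such that every map $B\to M$ sufficiently $C^1$-close to $F_{0,x_0}$ covers $V$ and has Jacobian at most $J$.

Almost surely, as $(\eps,x)\to(0,x_0)$, the paths converge uniformly over $\xi\in B$, and $F_{\eps,x}\to F_{0,x_0}$ in $C^1(B)$. Hence there is a constant $C$ such that, for all $(\eps,x)$ near $(0,x_0)$, the following event $G$ has probability at least $1/2$:
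\begin{itemize}
\item for all $\xi\in B$, the path $\zeta$ stays in $\Omega$ and $|\int_0^1h_\xi\cdot dW|\le C$;
\item $F_{\eps,x}$ covers $V$ and has Jacobian at most $J$.
\end{itemize}
Let $t=\eps^2$ and let $A\subset V$ be a Borel set. Without the control, $\zeta_s$ has the law of $X_{ts}$ until it leaves $\Omega$. So the Cameron--Martin formula gives, for each $\xi\in B$,
\[
\Prob^x(X_t\in A)\ge e^{-R^2/4t-C/\sqrt{2t}}\;\Prob\bigl(G\cap\{F_{\eps,x}(\xi)\in A\}\bigr).
\]
On $G$, the area formula shows that $\{\xi\in B:F_{\eps,x}(\xi)\in A\}$ has Lebesgue measure at least $\mu(A)/J$. Integrating over $\xi\in B$, we get
\[
\int_Ap_t(x,y)\,d\mu(y)\ge\frac{\mu(A)}{2J|B|}\,e^{-R^2/4t-C/\sqrt{2t}}.
\]
Since $A$ is arbitrary and $p_t$ is continuous, this is the required pointwise bound on $V$.
\end{proof}

\subsection{Localized asymptotics}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Under either condition, $\rho=d$ on $\K$. So Proposition \ref{P:Upper} gives \eqref{E:Main2} and, with Proposition \ref{P:Lower}, also \eqref{E:Main1}.

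For each $(x,y)\in\K$, some $E_\eps(x,y)$ is relatively compact. Under the weak condition this is assumed. Under the strong one, choose $a<d(x,\infty)$ and $b<d(y,\infty)$ with $\eps=a+b-d(x,y)>0$, and note that $E_\eps(x,y)\subset B(x,a)\cup B(y,b)$. The set $E_\eps(x,y)$ contains $I(x',y')$ for all $(x',y')$ near $(x,y)$. Finitely many such sets therefore cover $I(\K)$, which is thus relatively compact.

Let $U\supset I(\K)$ be open and relatively compact. If $U=M$, then $p_t(x,U^c,y)=0$. Otherwise, let $(x,y)\in\K$ and $z\in\partial U$. If $\rho(z,y)=d(z,y)$, then $d(x,z)+\rho(z,y)>d(x,y)$, because $z\notin I(x,y)$. If not, the sector condition fails, so the strong condition holds and
\[
d(x,z)+\rho(z,y)=d(x,z)+d(z,\infty)+d(y,\infty)\ge d(x,\infty)+d(y,\infty)>d(x,y).
\]
Thus $\rho_U>d$ on $\K$. By compactness, $\rho_U^2\ge d^2+\delta$ on $\K$ for some $\delta>0$, and Proposition \ref{P:Exit} gives \eqref{E:Main3}.
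\end{proof}

\section{The Ben Arous expansion}\label{S:BA}

Ben Arous \cite[Theorems 3.1--3.4]{BA} considered \eqref{E:Delta} on $\R^n$, with globally defined vector fields that are bounded along with all their derivatives. He proved that, near any pair outside $\C$, the function $d^2$ is smooth and $t^{n/2}e^{d^2/4t}p_t$ has an expansion to all orders in $t$, with smooth coefficients and positive leading term. All derivatives of the remainders in $(t,x,y)$ are locally bounded up to $t=0$. Equivalently, the conclusion of Theorem \ref{T:BA} holds near such a pair. The choice of volume is immaterial, since it multiplies $p_t$ by a positive smooth function of $y$.

Theorem \ref{T:Main} allows $U$ to be a thin tube around a geodesic, so we can transfer this result in one step, in place of the induction on distance in \cite{NS}. Bailleul, Mesnager and Norris \cite{BMN} likewise obtain the leading term from a localization estimate, for horizontal drift.

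\begin{proof}[Proof of Theorem \ref{T:BA}]
The claim is local, so fix $(x_0,y_0)\in\K$, with minimizer $\gamma$. Some $E_\eps(x_0,y_0)$ is relatively compact, so by Arzel\`a--Ascoli every point of $I(x_0,y_0)$ lies on a minimizer. Hence $I(x_0,y_0)=\gamma$. Being a normal minimizer, $\gamma$ is a smooth embedded arc or a point, and it has a neighborhood $V$ that we can identify with $\R^n$. Choose an open set $U\supset\gamma$, relatively compact in $V$, and a cutoff $\chi\in C_c^\infty(V)$ for $U$ as in \eqref{E:Cutoff}. For $\kappa>0$, the operator
\[
\tilde\Delta=\Delta_\chi+\kappa^2\sum_{j=1}^n\bigl((1-\chi)\partial_j\bigr)^2
\]
on $\R^n$ satisfies Ben Arous's hypotheses and equals $\Delta$ on $U$. Its distance $\tilde d$ is complete. Let $\tilde p_t$ be its heat kernel with respect to $\mu|_V$.

We choose $\kappa$ so that no shortcuts appear. On $\partial U$ we have $d(x_0,z)+d(z,y_0)>d(x_0,y_0)$. By Lemma \ref{L:Smooth}, there are $c>0$ and smooth $g_0,g_1$ with $|\nabla g_i|\le1$ such that
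\[
g_0(z)-g_0(x_0)+g_1(z)-g_1(y_0)\ge d(x_0,y_0)+c\qquad\text{for }z\in\partial U .
\]
Multiply the $g_i$ by a function in $C_c^\infty(V)$ that equals $1$ near $\supp\chi$. Their horizontal gradients for $\tilde\Delta$ then have length at most $1+O(\kappa^2)$ on $\R^n$. So, for small $\kappa$,
\[
\tilde d(x_0,z)+\tilde d(z,y_0)>d(x_0,y_0)\qquad\text{for }z\in\partial U .
\]

Let $\K'$ be a small compact neighborhood of $(x_0,y_0)$. By the triangle inequality it is localizable in $M$, and it is localizable in $\R^n$ by completeness. For $(x,y)\in\K'$, in either structure, the length of a path from $x$ to $y$ that meets $\partial U$ exceeds $d(x,y)$ by a fixed amount. Paths inside $U$ have the same length in both. Therefore $\tilde d=d$ on $\K'$, and $I(\K')\subset U$ in both structures. Also $\gamma$ is the only $\tilde d$-minimizer from $x_0$ to $y_0$. It remains strongly normal and non-conjugate, since these properties depend only on the Hamiltonian near $\gamma$.

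Ben Arous's theorem thus applies to $\tilde p_t$ near $(x_0,y_0)$. The two diffusions agree until they leave $U$, so
\[
p_t(x,y)-\tilde p_t(x,y)=p_t(x,U^c,y)-\tilde p_t(x,U^c,y).
\]
By \eqref{E:Main3}, applied in both manifolds, every derivative of $t^{n/2}e^{d^2/4t}(p_t-\tilde p_t)$ tends to $0$ as $t\searrow0$, uniformly near $(x_0,y_0)$. This function therefore extends smoothly by zero to $t=0$, and the theorem follows.
\end{proof}

\end{document}
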